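\documentclass[a4paper,UKenglish]{lipics-v2019}
\usepackage[all]{xy}
\nolinenumbers
\hideLIPIcs

\newcommand{\eqdf}{=_{\mathrm{df}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\DSp}{\mathbf{DS}^{+}}
\newcommand{\DO}{\mathbf{DO}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\CTS}{\mathrm{CTS}}
\newcommand{\CSh}{\mathrm{CSh}}

\title{Uniform Scattering Rank, Trace Closures of Group Languages and
Topological Sorting over Finite Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that the languages recognized by a finite monoid have bounded
  uniform scattering rank, over all independence alphabets, exactly when
  the monoid is in $\DS$. In particular, the trace closure of a group
  language is always regular, which answers a question of Cano, Guaiana
  and Pin. We then refine the bound into an algorithm. Deciding whether
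  an acyclic graph labelled in a fixed finite monoid has a topological
  sort with a given product is in NL if the monoid is in $\DS$, and is
  NP-complete otherwise. This completes the classification of Amarilli
  and Paperman for semiautomata, in which already the case of groups was
  open. The positive results hold for a decidable class of languages
  that contains the polynomials of group languages and is closed under
  every partial commutation. We also show that all languages of the
  larger class $\W$ have regular closures if and only if the
  independence relation has no induced four-cycle.
\end{abstract}

\section{Introduction}

An execution of a concurrent system is a labelled partial order, and an
observer who records one event at a time sees one of its linear
extensions. Given a regular property of observations, one wants to know
whether an execution can be observed so that the property holds. If
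executions are traces in the sense of Mazurkiewicz \cite{Maz}, the
words representing those with a positive answer form the trace closure
of the property, and the basic question is when this closure is regular.
If executions are arbitrary labelled acyclic graphs, we get the
\emph{constrained topological sorting} problem (CTS) of Amarilli and
Paperman \cite{AP}, and the basic question is when it is tractable. The
language $(ab)^*$ behaves badly in both settings: its closure can be
nonregular and its CTS problem is NP-complete.

Group languages, i.e., languages recognized by finite groups, are very
unlike $(ab)^*$, but in both settings they were only partly understood.
Cano, Guaiana and Pin \cite{CGP} proved that the closure of a group
language is regular under a graph-theoretic condition on the
independence relation, and asked whether it is always regular. Amarilli
and Paperman proved an NL versus NP-complete dichotomy for counter-free
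semiautomata, that is, for aperiodic monoids. For monoids containing
groups, their algorithms apply only to disjoint unions of paths, and
even there a gap remained between the classes $\DO$ and $\DS$. On
general graphs, the case of groups was left open.

Maarand and Uustalu \cite{MU} studied trace closures by means of the
\emph{uniform scattering rank}, a strengthening of Hashiguchi's rank
\cite{Has}. This rank is finite if every word of the closure has a
single witness in the language in which each of its prefixes is spread
over boundedly many blocks. They obtain such witnesses for
star-connected languages by permuting factors until blocks merge, and
they use the bound to truncate an infinite automaton. We follow the same
plan, but let the recognizing monoid supply the permutations. The
resulting bound depends on the monoid alone, so it applies to all
partial orders at once.

We show that, over a monoid in $\DS$, every topological sort can be
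replaced by one with the same product that consists of boundedly many
increasing runs. This bounds the uniform rank and answers the question
of Cano, Guaiana and Pin positively. A second scattering bound shows
that the runs can be recovered from boundedly many vertices, which gives
an NL algorithm for CTS. Outside $\DS$ both conclusions fail (the second
unless $\mathrm{P} = \mathrm{NP}$), so we obtain a complete
classification of finite monoids for both questions. We work with
ordered monoids, which makes the positive results cover concatenations
too. We also determine the independence relations under which the class
$\W$ studied in \cite{CGP} has regular closures.

\section{Preliminaries on Monoids and Traces}

\subsection{Ordered Monoids}

Except for free monoids, all monoids are finite. An \emph{ordered
monoid} carries a partial order compatible with multiplication. A plain
monoid is regarded as ordered by equality. We write $\omega$ for a
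positive integer such that $s^\omega$ is idempotent for every element
$s$ of the monoids at hand. An element $s$ is a \emph{factor} of $t$ if
$t \in MsM$. By $M_t$ we denote the submonoid of $M$ generated by the
factors of $t$.

An ordered monoid $M$ \emph{recognizes} $L \subseteq \Sigma^*$ if
$L = \varphi^{-1}(F)$ for a morphism $\varphi : \Sigma^* \to M$ and an
upward closed set $F$. A regular language $L$ is recognized by its
\emph{syntactic ordered monoid}, in which $\varphi(u) \leq \varphi(v)$
iff $puq \in L$ implies $pvq \in L$ for all words $p, q$. A
\emph{polynomial} of languages from some class is a finite union of
products $L_0 a_1 L_1 \ldots a_n L_n$, with the $L_i$ in the class and
the $a_i$ letters.

The class $\DS$ consists of the monoids whose regular
$\mathcal{D}$-classes are closed under multiplication. It contains all
groups, all commutative monoids and all $\mathcal{J}$-trivial monoids.
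In particular, it recognizes the piecewise testable languages
\cite{Sim}, i.e., the Boolean combinations of languages
$\Sigma^* a_1 \Sigma^* \ldots a_n \Sigma^*$. It is standard
(cf.~\cite[Ch.~8]{Alm}) that $M \in \DS$ iff $e = (ese)^\omega$ for all
idempotents $e$ and all $s \in M_e$. We need only one half of this
equation.

\begin{definition}
  An ordered monoid $M$ is in $\DSp$ if $e \leq (ese)^\omega$ for all
  idempotents $e$ and all $s \in M_e$. A language is in $\DSp$ if some
  ordered monoid in $\DSp$ recognizes it.
\end{definition}

Thus a plain monoid is in $\DSp$ iff it is in $\DS$. The class $\DSp$ is
closed under finite direct products, since the condition can be checked
coordinatewise.

\subsection{Topological Sorts}

An \emph{$M$-DAG} is a finite directed acyclic graph with vertex set $V$
and a labelling $\lambda : V \to M$. A \emph{sort} is a word over $V$
that lists every vertex once, with $u$ before $v$ whenever $u \to v$ is
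an edge. Its \emph{value} $\lambda(z)$ is the product of the labels in
the order listed. We call a DAG \emph{numbered} if
$V = \{1, \ldots, n\}$ and $u \to v$ implies $u < v$.

For a fixed ordered monoid $M$, the problem $\CTS[M]$ asks, given an
$M$-DAG and $m \in M$, whether some sort has value at least $m$. For a
plain monoid, this means value exactly $m$. For a fixed language $L$,
the problem $\CTS[L]$ asks whether a DAG labelled by letters has a sort
that spells a word of $L$. If $M$ recognizes $L$, this is a disjunction
of at most $|M|$ instances of $\CTS[M]$. The \emph{constrained shuffle}
problems $\CSh[M]$ and $\CSh[L]$ are the restrictions to disjoint unions
of paths. All these problems are in NP for finite $M$ and regular $L$.

\begin{theorem}[Amarilli and Paperman {\cite[Sect.~3]{AP}}]
  \label{thm:ab}
  $\CSh[(ab)^*]$ is NP-hard.
\end{theorem}

The classification in \cite{AP} is phrased for a fixed semiautomaton. An
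instance is then a DAG labelled by words, together with a list of pairs
$(q, F)$ of a state and a set of states. The sort must lead from $q$
into $F$ for every pair in the list. This is the problem above for the
transition monoid $M$. Indeed, labels can be evaluated in $M$ in
logarithmic space, a list describes a subset of $M$, and the singleton
$\{m\}$ is described by the pairs $(q, \{q \cdot m\})$.

\subsection{Trace Closures and Scattering Rank}

An \emph{independence alphabet} $(\Sigma, I)$ is a finite alphabet with
an irreflexive symmetric relation $I$. We write $D$ for the complement
of $I$, and $u I v$ if every letter of $u$ is independent of every
letter of $v$. The congruence $\sim^I$ is generated by $ab \sim^I ba$
for $a I b$. The \emph{trace closure} $[L]^I$ consists of the words
equivalent to a word of $L$.

The \emph{dependence graph} of $w = a_1 \ldots a_n$ is the numbered DAG
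with labels $a_i$ and with an edge $i \to j$ whenever $i < j$ and
$a_i D a_j$. Its sorts spell exactly the words equivalent to $w$.

\begin{definition}[cf.~\cite{Has,MU}]
  A \emph{scattering} of $(u,v)$ in $z$ of \emph{degree} $n$ is a
  factorization $z = v_0 u_1 v_1 \ldots u_n v_n$ such that
  $u \sim^I u_1 \ldots u_n$, $v \sim^I v_0 \ldots v_n$, and $v_j I u_i$
  for all $j < i$.
  \begin{enumerate}
  \item $L$ has \emph{rank} at most $k$ if, for every $uv \in [L]^I$,
    some $z \in L$ has a scattering of $(u,v)$ of degree at most $k$.
  \item $L$ has \emph{uniform rank} at most $k$ if, for every
    $w \in [L]^I$, some $z \in L$ has such a scattering for every split
    $w = uv$.
  \end{enumerate}
\end{definition}

We allow empty blocks. This does not affect the ranks, as the neighbours
of an empty block can be merged.

Suppose that $z$ is spelled by a sort of the dependence graph of $uv$.
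Then any division of this sort into blocks of positions of $v$ and
blocks of positions of $u$, in alternation, is a scattering of $(u,v)$.
For if a position of $v$ is listed before a position of $u$, there is no
edge between the two, so their letters are independent.

\begin{theorem}[Hashiguchi \cite{Has}] \label{thm:has}
  If $L$ is regular and has finite rank, then $[L]^I$ is regular.
\end{theorem}

\section{Sorts with Few Runs}

\subsection{Exchanging Factors}

A single local change to a word will generally alter its value. The next
lemma says that, among sufficiently many available changes, some can be
made together without harm.

\begin{lemma} \label{lem:exchange}
  For every $M \in \DSp$, there is $N = N(M) \geq 1$ with the following
  property. Let $s_1, \ldots, s_N \in M$ and $t_i \in M_{s_i}$ for all
  $i$. Then there is a nonempty $J \subseteq \{1, \ldots, N\}$ such that
  \[
  s_1 \ldots s_N \leq r_1 \ldots r_N, \qquad \text{where $r_i \eqdf t_i$
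  for $i \in J$ and $r_i \eqdf s_i$ for $i \notin J$.}
  \]
  If $M$ is a group, we can take $N = |M|$.
\end{lemma}

\begin{proof}
  Colour each pair $0 \leq i < j \leq N$ by
  $(s_{i+1} \ldots s_j,\ t_{i+1} \ldots t_j)$. For $N$ large enough,
  Ramsey's theorem gives $i_0 < \ldots < i_{2\omega+1}$ all of whose
  pairs have the same colour $(e,f)$. Then $e$ is idempotent. Each $s_i$
  with $i_0 < i \leq i_1$ is a factor of $e$, so $t_i \in M_e$ for these
  $i$, and hence $f \in M_e$. Let $J$ be the union of the intervals
  $(i_{2l-1}, i_{2l}]$ for $1 \leq l \leq \omega$. The product over
  $(i_0, i_{2\omega+1}]$ changes from $e$ to
  $(ef)^\omega e = (efe)^\omega \geq e$, and nothing else changes.

  If $M$ is a group and $N = |M|$, then two of the elements
  $(t_1 \ldots t_i)(s_1 \ldots s_i)^{-1}$ for $0 \leq i \leq N$
  coincide, say those for $i < j$. Then
  $s_{i+1} \ldots s_j = t_{i+1} \ldots t_j$, and we take
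  $J \eqdf (i, j]$.
\end{proof}

\subsection{Bounding the Number of Runs}

In a sort of a numbered DAG, an \emph{inversion} is a pair of vertices
listed in decreasing order, and a \emph{descent} is an inversion of two
neighbouring entries. The descents cut the sort into increasing
\emph{runs}. It is convenient to describe a sort by telling which run
each vertex belongs to.

\begin{definition}
  A \emph{$k$-colouring} of a numbered DAG is a map
  $c : V \to \{1, \ldots, k\}$ with $c(u) \leq c(v)$ for every edge
  $u \to v$. The word $z_c$ lists the vertices of colour $1$ in
  increasing order, then those of colour $2$ in increasing order, and so
  on.
\end{definition}

Every $z_c$ is a sort. Conversely, a sort with at most $k$ runs is $z_c$
for the $k$-colouring that sends each vertex to the index of its run.

\begin{proposition} \label{prop:runs}
  Let $M \in \DSp$ and $k \eqdf 2N(M)$. For every sort $z$ of a numbered
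  $M$-DAG, there is a $k$-colouring $c$ with
  $\lambda(z) \leq \lambda(z_c)$.
\end{proposition}

\begin{proof}
  Among the sorts of value at least $\lambda(z)$, let $z'$ have the
  fewest inversions. Suppose that $z'$ has more than $k$ runs. Taking
  every other descent, we find $N = N(M)$ pairwise disjoint descents.
  Cut $z'$ into $N$ consecutive pieces, each containing one of them.
  Let $s_i$ be the value of the $i$-th piece, and $t_i$ its value after
  the two vertices of the chosen descent are transposed. As $t_i$ is a
  product of labels occurring in the piece, $t_i \in M_{s_i}$.

  There is no edge between the two vertices of a descent: one direction
  is excluded by the numbering, and the other because $z'$ is a sort. So
  transposing any set of the chosen descents yields a sort, and each
  transposition removes one inversion. By Lemma~\ref{lem:exchange}, this
  can be done for a nonempty set with the new value at least
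  $\lambda(z')$. This contradicts the choice of $z'$.
\end{proof}

\section{Regularity of Trace Closures}

\subsection{Closure Properties of $\DSp$}

We first check that $\DSp$ is a robust class of languages.

\begin{lemma} \label{lem:image}
  Let $K \subseteq \Gamma^*$ be in $\DSp$ and let
  $h : \Gamma^* \to \Sigma^*$ be a letter-to-letter morphism. Then the
  syntactic ordered monoid of $h(K)$ is in $\DSp$.
\end{lemma}

\begin{proof}
  Let $\varphi : \Gamma^* \to M$ recognize $K$ with $M \in \DSp$, and
  let $\psi : \Sigma^* \to S$ be the syntactic morphism of the regular
  language $h(K)$. Take an idempotent $e \in S$ and $s \in S_e$. Let
  $\Delta$ be the set of letters whose value is a factor of $e$. Since
  $\psi$ is surjective, $s = \psi(v)$ for some $v \in \Delta^*$. Each
  letter of $\Delta$ occurs in some word of value $e$. As $e$ is
  idempotent, one word $u$ of value $e$ contains them all.

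  Suppose that $puq \in h(K)$. Then $pu^nq \in h(K)$ for every
  $n \geq 1$, so $K$ contains a word $p' u_1 \ldots u_n q'$ with
  $h(p') = p$, $h(u_i) = u$ and $h(q') = q$. For large $n$, Ramsey's
  theorem gives $i < j$ such that $g \eqdf u_{i+1} \ldots u_j$ has an
  idempotent value $f$. We can lift $v$ to a word $v'$ that uses only
  letters of $g$, and then $\varphi(v') \in M_f$. Replacing $g$ by
  $(g v' g)^\omega$ therefore gives another word of $K$. Its image under
  $h$ has the value $\psi(p) (ese)^\omega \psi(q)$. Hence
  $e \leq (ese)^\omega$.
\end{proof}

\begin{proposition} \label{prop:robust}
  The class of languages in $\DSp$ is decidable. It is closed under
  union, intersection, quotients, inverse morphisms, letter-to-letter
  morphisms, shuffle and concatenation. It contains all polynomials of
  languages recognized by monoids in $\DS$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:image} for the identity morphism, membership can be
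  tested on the syntactic ordered monoid. Unions and intersections are
  recognized by direct products, and quotients and inverse images by the
  same monoid. Letter-to-letter images are covered by
  Lemma~\ref{lem:image}.

  Let $h$ be the projection from $(\Sigma \times \{1,2\})^*$ to
  $\Sigma^*$, and let $h_i$ do the same but erase the letters not marked
  $i$. The shuffle of $K_1$ and $K_2$ is the image under $h$ of
  $h_1^{-1}(K_1) \cap h_2^{-1}(K_2)$. To get $K_1 K_2$, we first
  intersect also with the piecewise testable language
  $(\Sigma \times \{1\})^* (\Sigma \times \{2\})^*$. The last claim
  follows because each $\{a\}$ is piecewise testable.
\end{proof}

\subsection{Languages in $\DSp$ Have Uniform Rank}

We now apply Proposition~\ref{prop:runs} to dependence graphs. For
$m \in M$ and $1 \leq j \leq k$, we write $m^{(j)}$ for the element of
the direct power $M^k$ that has $m$ in coordinate $j$ and $1$ elsewhere.
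For a $k$-colouring $c$, the product
\begin{equation} \label{eq:tuple}
  \lambda(1)^{(c(1))}\, \lambda(2)^{(c(2))} \ldots \lambda(n)^{(c(n))}
\end{equation}
is the tuple of the values of the colour classes. Multiplying its
coordinates in order, which is a monotone operation, gives
$\lambda(z_c)$.

\begin{proposition} \label{prop:closure}
  Let $L \subseteq \Sigma^*$ be recognized by $M \in \DSp$. For every
  independence relation $I$,
  \begin{enumerate}
  \item $L$ has uniform rank at most $k \eqdf 2N(M)$;
  \item $[L]^I$ is in $\DSp$, and in particular regular.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $L = \varphi^{-1}(F)$ with $F$ upward closed, and view dependence
  graphs as $M$-DAGs via $\varphi$. By Proposition~\ref{prop:runs},
  $w \in [L]^I$ iff the dependence graph of $w$ has a $k$-colouring $c$
  with $\lambda(z_c) \in F$.
  \begin{enumerate}
  \item Given $w \in [L]^I$, take such a $c$ and let $z \in L$ be the
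    word spelled by $z_c$. For any split $w = uv$, each colour class
    lists its positions from $u$ before its positions from $v$. This
    gives a scattering $z = \eps\, u_1 v_1 \ldots u_k v_k$ of $(u,v)$.
  \item Let $\Gamma \eqdf \Sigma \times \{1, \ldots, k\}$, with
    projection $h : \Gamma^* \to \Sigma^*$. Let $C \subseteq \Gamma^*$
    consist of the words without a subsequence $(a,i)(b,j)$ such that
    $a D b$ and $i > j$. This language is piecewise testable, and its
    words above $w$ are exactly the $k$-colourings of the dependence
    graph of $w$. Let $T \subseteq \Gamma^*$ consist of the words that
    the morphism $(a,j) \mapsto \varphi(a)^{(j)}$ sends to a tuple
    $(m_1, \ldots, m_k)$ with $m_1 \ldots m_k \in F$. It is recognized
    by $M^k \in \DSp$. We have $[L]^I = h(C \cap T)$, and
    Proposition~\ref{prop:robust} applies. \qedhere
  \end{enumerate}
\end{proof}

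This answers the question of Cano, Guaiana and Pin.

\begin{corollary} \label{cor:group}
  Over every independence alphabet, the trace closure of a polynomial of
  group languages is regular. If $L$ is recognized by a group $G$ and
  $k \eqdf 2|G|$, then $L$ has uniform rank at most $k$, and $[L]^I$ is
  accepted by a nondeterministic automaton with at most
  $|G|^k (k+1)^{|\Sigma|}$ states.
\end{corollary}

\begin{proof}
  Only the automaton remains to be described. It guesses the colouring.
  It stores the tuple \eqref{eq:tuple} for the prefix read and, for each
  letter, the largest colour given to it so far, if any.
\end{proof}

Proposition~\ref{prop:closure}(2) does not need $I$ to be symmetric. For
the closure under the one-way rules $ab \to ba$ with $a I b$, use the
graph that has an edge $i \to j$ for $i < j$ unless $a_j I a_i$, and
adjust $C$ accordingly. So $\DSp$ is closed under semi-commutations too.

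\begin{example}
  The closure of a group language need not be a polynomial of group
  languages. Let $\Sigma \eqdf \{a,b,c\}$, with only $a$ and $b$
  independent. Let $\varphi$ send $a$ and $b$ to distinct transpositions
  of $S_3$, and $c$ to $1$. For $L \eqdf \varphi^{-1}(\varphi(ba))$, we
  have $ab \in [L]^I$, but $ac^nb \notin [L]^I$ for all $n \geq 1$. In a
  polynomial of group languages, on the other hand, $c^n$ can be
  inserted anywhere if $n$ is a multiple of the orders of the groups.
\end{example}

\subsection{Monoids outside $\DS$}

The converse rests on the familiar fact that a monoid outside $\DS$ can
enforce alternation of two letters.

\begin{lemma} \label{lem:outside}
  If $M \notin \DS$, there are a morphism $\varphi : \{a,b\}^* \to M$
  and $e \in M$ such that $L \eqdf \varphi^{-1}(e)$ contains $(ab)^+$
  and, in every word of $L$, each $b$ is immediately preceded by an $a$.
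\end{lemma}

\begin{proof}
  Some regular $\mathcal{D}$-class contains elements $p, q$ but not
  $pq$. By the location theorem of Miller and Clifford, the intersection
  of the $\mathcal{L}$-class of $p$ with the $\mathcal{R}$-class of $q$
  is an $\mathcal{H}$-class without an idempotent. Pick $y$ in it. Then
  $y^2$ is not a factor of $y$, since otherwise $y^2 \mathcal{H} y$ by
  finiteness, and this $\mathcal{H}$-class would be a group. As $y$ is
  regular, there is $x$ with $xyx = x$ and $yxy = y$.

  Put $\varphi(a) \eqdf x$, $\varphi(b) \eqdf y$ and $e \eqdf xy$. Since
  $e$ is idempotent, $(ab)^+ \subseteq L$. If $w \in L$, then
  $\varphi(bw) = yxy = y$, so $bb$ does not occur in $bw$.
\end{proof}

\begin{theorem} \label{thm:traces}
  For a finite monoid $M$, the following are equivalent:
  \begin{enumerate}
  \item $M \in \DS$;
  \item there is $k$ such that, over every independence alphabet, every
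    language recognized by $M$ has uniform rank at most $k$;
  \item over every independence alphabet, every language recognized by
    $M$ has a regular closure.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) $\Rightarrow$ (2) is Proposition~\ref{prop:closure}, and (2)
  $\Rightarrow$ (3) is Theorem~\ref{thm:has}. If $M \notin \DS$, take
  $L$ from Lemma~\ref{lem:outside} and let $a I b$. For $n \geq 1$, the
  closure contains $a^nb^n$ but no $a^nb^m$ with $m > n$. Its
  derivatives along the words $a^n$ are thus pairwise distinct, and it
  is not regular.
\end{proof}

\subsection{The Class $\W$}

For ordered monoids, one can weaken the hypothesis further, at the price
of a condition on $I$. A regular language is in $\W$ if its syntactic
ordered monoid satisfies
\[
  xy \leq (xy\, s\, xy)^\omega
\]
whenever $xyx = x$, $yxy = y$ and $s$ lies in the minimal ideal of the
submonoid generated by $x$ and $y$. This class contains $\DSp$. Cano
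G\'omez and Pin \cite{CP}, who write the order in the opposite
direction, showed that it is the largest positive variety not containing
$(ab)^*$. Its languages were known to have regular closures when $I$
together with equality is transitive \cite{CGP}. We find the exact
condition.

\begin{proposition} \label{prop:w-rank}
  If the graph $(\Sigma, I)$ has no induced four-cycle, then every
  $L \subseteq \Sigma^*$ in $\W$ has finite rank.
\end{proposition}

\begin{proof}
  Let $\varphi : \Sigma^* \to M$ be the syntactic morphism, and let
  $uv \in [L]^I$. Among all scatterings of $(u,v)$ in words of $L$, take
  one, $z = v_0 u_1 v_1 \ldots u_n v_n$, of least degree. We derive a
  contradiction if $n$ is large in terms of $M$ and $\Sigma$.

  Let $X_i$ and $Y_i$ be the sets of letters of $v_0 \ldots v_{i-1}$ and
  of $u_i \ldots u_n$. We have $X_i \times Y_i \subseteq I$. The sets
  $X_i$ grow and the sets $Y_i$ shrink, so the pair $(X_i, Y_i)$ has a
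  constant value $(X,Y)$ on a long interval of indices. After dropping
  the last index, we have $u_i \in Y^*$ and $v_i \in X^*$ throughout
  this interval. If both $X$ and $Y$ contained two distinct dependent
  letters, these four letters would induce a four-cycle. Suppose first
  that $Y$ does not. Then each of these $u_i$ commutes, up to $\sim^I$,
  with every word over $X \cup Y$.

  Colour each pair $i < j$ in the interval by
  $(\varphi(u_i),\ \varphi(v_i u_{i+1} \ldots u_{j-1} v_{j-1}))$. For
  any prescribed $r \geq 2$ and large enough $n$, Ramsey's theorem gives
  $r+1$ indices all of whose pairs have the same colour $(p,q)$. Then
  $qpq = q$, and $z$ has a factor $P_1 Q_1 \ldots P_r Q_r$ with
  $\varphi(P_l) = p$ and $\varphi(Q_l) = q$. Here each $P_l$ is a
  $u$-block, and each $Q_l$ is a sequence of blocks that begins and ends
  with a $v$-block.

  The elements $x \eqdf pqp$ and $y \eqdf q$ satisfy $xyx = x$,
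  $yxy = y$ and $xy = pq$. Choose a formal word $\sigma$ in $x, y$ whose
  value is in the minimal ideal of the submonoid they generate. By
  appending symbols, we can make it contain $xxyy$ and have equally many
  symbols $x$ and $y$. Expand $(xy\,\sigma\,xy)^\omega$ into a formal
  word $\tau$ in $p, q$. Then $\tau$ has the same number $r'$ of symbols
  $p$ and $q$, it contains $pp$ and $qq$, and its value is at least
  $pq$. As $\tau$ can be fixed in advance for each of the finitely many
  pairs $(p,q)$, we may assume that $r \geq r'$.

  Replace $P_1 Q_1 \ldots P_{r'} Q_{r'}$, which has value $pq$, by the
  interleaving of $P_1, \ldots, P_{r'}$ with $Q_1, \ldots, Q_{r'}$ that
  follows the pattern $\tau$. The new word is in $L$. Its blocks still
  form a scattering of $(u,v)$: the $v$-blocks keep their order, the
  affected $u$-blocks commute with one another, and
  $X \times Y \subseteq I$. But $pp$ makes two $u$-blocks adjacent, so
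  the degree has dropped.

  If it is $X$ that has no two distinct dependent letters, we let the
  $P_l$ be $v$-blocks and the $Q_l$ begin and end with $u$-blocks. The
  argument is the same, with $qq$ making two $u$-blocks adjacent.
\end{proof}

\begin{theorem} \label{thm:w}
  All languages of $\W$ over $\Sigma$ have regular closures under $I$
  iff the graph $(\Sigma, I)$ has no induced four-cycle.
\end{theorem}

\begin{proof}
  The ``if'' part follows from Proposition~\ref{prop:w-rank} and
  Theorem~\ref{thm:has}. For the converse, we use a variant of an
  example in \cite{CGP}. Let $a,b,c,d$ induce a four-cycle, with $a D c$
  and $b D d$. Call a word \emph{bad} if its projection to $\{a,c\}$ or
  to $\{b,d\}$ has two equal neighbouring letters. Let $L$ consist of
  $(abcd)^*$ and all bad words. Badness is invariant under $\sim^I$, so
  $(ac)^n(bd)^m \in [L]^I$ iff $n = m$, and $[L]^I$ is not regular.

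  To see that $L$ is in $\W$, let words $u$, $v$ and $w \in \{u,v\}^*$
  represent $x$, $y$ and $s$, and put $t \eqdf (uv\,w\,uv)^\omega$. We
  must show that $puvq \in L$ implies $ptq \in L$. Every bad word
  represents a zero of the syntactic monoid. So if $\{u,v\}^*$ contains
  a bad word, then $s$ is this zero and $ptq \in L$.

  Otherwise neither $uv$ nor $t$ is bad. Each of the two projections is
  either empty for both words or has the same first and last letters for
  both. Hence if $puvq$ is bad, so is $ptq$. Finally, suppose that
  $puvq \in (abcd)^*$. As $uu$ and $vv$ are not bad, both projections of
  $u$ and of $v$ have even length, so $|u|$ and $|v|$ are multiples of
  $4$. Then $u$, $v$ and $t$ are powers of the cyclic shift of $abcd$
  that follows $p$, and $ptq \in (abcd)^*$.
\end{proof}

\section{Constrained Topological Sorting}

\subsection{Describing a Colouring by a Mask}

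Proposition~\ref{prop:runs} does not yet give an algorithm for general
DAGs, since there can be exponentially many colourings. Nor can we
require the colour classes to be unions of few intervals.

\begin{example}
  Take the two paths $1 \to 3 \to \ldots \to 2n-1$ and
  $2 \to 4 \to \ldots \to 2n$. Label $2n-1$ by $x$ and $2$ by $y$, where
  $xy \neq yx$, and all other vertices by $1$. The only sort of value
  $xy$ lists all odd vertices first, and they form $n$ intervals. Still,
  the corresponding $2$-colouring has a short description: forbid colour
  $2$ for the label $x$, and give every vertex the largest colour that
  remains possible.
\end{example}

We show that a description of this kind always exists, provided that a
prohibition may be limited to a few intervals.

\begin{definition}
  A \emph{mask} of \emph{degree} $d$ on a numbered $M$-DAG is a family
  $B$ of sets $B_{m,j} \subseteq V$, for $m \in M$ and
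  $1 \leq j \leq k$, each a union of at most $d$ intervals. Colour $j$
  is \emph{open} for $v$ if $v \notin B_{\lambda(v),j}$. For
  $0 \leq i \leq k$, let $f_v(i)$ be the largest colour $j \leq i$ that
  is open for $v$, or $0$ if there is none. By downward recursion on
  $v$, we define
  \[
  c_B(v) \eqdf f_v\bigl(\min(\{k\} \cup \{c_B(u) \mid v \to u\})\bigr).
  \]
\end{definition}

Since $f_v(i) \leq i$, the map $c_B$ is a $k$-colouring whenever it does
not take the value $0$.

\begin{proposition} \label{prop:mask}
  Let $M \in \DSp$, $k \eqdf 2N(M)$ and $d \eqdf N(M^k)$. For every sort
  $z$ of a numbered $M$-DAG, there is a mask $B$ of degree $d$ such that
  $c_B$ is a $k$-colouring and $\lambda(z) \leq \lambda(z_{c_B})$.
\end{proposition}

\begin{proof}
  By Proposition~\ref{prop:runs}, there are $k$-colourings $c$ with
  $\lambda(z) \leq \lambda(z_c)$. Take one that maximizes $\sum_v c(v)$.
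  For $m \in M$ and $1 \leq j \leq k$, define the disjoint sets
  \[
  \begin{array}{rcl}
  X_{m,j} & \eqdf & \{ v \mid \lambda(v) = m,\ c(v) < j, \text{ and }
                       c(u) \geq j \text{ for all edges } v \to u \}, \\
  Y_{m,j} & \eqdf & \{ v \mid \lambda(v) = m,\ c(v) = j \}.
  \end{array}
  \]
  The first consists of the vertices labelled $m$ that could be raised
  to colour $j$, and the second of those that already have it. We claim
  that these sets are boundedly scattered in each other: there are no
  \[
  x_1 < y_1 < \ldots < x_d < y_d \quad \text{with all }
  x_i \in X_{m,j} \text{ and } y_i \in Y_{m,j}.
  \]
  Suppose that there are. Cut $V$ into $d$ consecutive intervals, the
  $i$-th containing $x_i$ and $y_i$. Let $s_i \in M^k$ be the part of
  the product \eqref{eq:tuple} that comes from the $i$-th interval. Let
  $t_i$ be the same product with the term of $x_i$ replaced by
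  $m^{(j)}$. This element is also the term of $y_i$, so it is a factor
  of $s_i$, and $t_i \in (M^k)_{s_i}$.

  Let $J$ be given by Lemma~\ref{lem:exchange} for $M^k$, and let $c'$
  arise from $c$ by giving colour $j$ to all $x_i$ with $i \in J$. For
  every edge $v \to u$, we have $c'(v) \leq c(u) \leq c'(u)$, so $c'$ is
  a $k$-colouring. Its tuple \eqref{eq:tuple} is at least that of $c$,
  so $\lambda(z_c) \leq \lambda(z_{c'})$. As $J$ is nonempty, $c'$ has a
  larger sum than $c$. This contradiction proves the claim.

  Now let $B_{m,j}$ be the union of those maximal intervals of
  $V \setminus Y_{m,j}$ that meet $X_{m,j}$. Any two of them are
  separated by an element of $Y_{m,j}$, so by the claim there are at
  most $d$. Moreover, $X_{m,j} \subseteq B_{m,j}$ and
  $Y_{m,j} \cap B_{m,j} = \emptyset$.

  We show $c_B(v) = c(v)$ by downward induction on $v$. Let
  $i \eqdf \min(\{k\} \cup \{c(u) \mid v \to u\})$. Then $c(v) \leq i$,
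  and $c_B(v) = f_v(i)$ by the induction hypothesis. The colour $c(v)$
  is open for $v$, since $v \in Y_{\lambda(v),c(v)}$. No colour $j$ with
  $c(v) < j \leq i$ is open for $v$, since $v \in X_{\lambda(v),j}$.
  Hence $f_v(i) = c(v)$.
\end{proof}

\subsection{The Dichotomy}

It remains to search through the masks. We use that deterministic
logarithmic space with an NL oracle equals NL, a consequence of the
theorem of Immerman and Szelepcs\'enyi \cite{Imm,Sze}.

\begin{proposition} \label{prop:nl}
  For every $M \in \DSp$, the problem $\CTS[M]$ is in NL. Hence so is
  $\CTS[L]$ for every language $L$ in $\DSp$.
\end{proposition}

\begin{proof}
  We first renumber the vertices by their number of ancestors, breaking
  ties by name. This makes the DAG numbered, and can be done in
  logarithmic space with a reachability oracle.

  Fix $k$ and $d$ as in Proposition~\ref{prop:mask}. A mask $B$ of
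  degree $d$ is given by at most $2dk|M|$ endpoints, hence by
  $O(\log n)$ bits. Each $f_v$ is monotone and so commutes with minima.
  By downward induction on $v$, it follows that
  \[
  c_B(v) = \min \{ (f_{v_0} \circ \ldots \circ f_{v_r})(k) \mid
     r \geq 0,\ v = v_0 \to v_1 \to \ldots \to v_r \}.
  \]
  The test $c_B(v) \leq i$ is therefore in NL. We guess the path vertex
  by vertex and keep the composite function on $\{0, \ldots, k\}$, which
  takes constant space. So $c_B(v)$ is computable with the oracle.

  We now enumerate all masks of degree $d$ and skip those for which
  $c_B$ takes the value $0$. For the others, we evaluate
  $\lambda(z_{c_B})$ in $k$ passes over the vertices, and accept if it
  is at least the target $m$. This is sound because $z_{c_B}$ is a sort,
  and complete by Proposition~\ref{prop:mask}.
\end{proof}

\begin{theorem} \label{thm:dichotomy}
  Let $M$ be a finite monoid, for instance the transition monoid of a
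  semiautomaton.
  \begin{enumerate}
  \item If $M \in \DS$, then $\CTS[M]$ and $\CSh[M]$ are in NL. If $M$
    is also noncommutative, then $\CTS[M]$ is NL-complete.
  \item If $M \notin \DS$, then $\CTS[M]$ and $\CSh[M]$ are NP-complete.
  \end{enumerate}
\end{theorem}

\begin{proof}~
  \begin{enumerate}
  \item Membership is Proposition~\ref{prop:nl}. Let $xy \neq yx$. Given
    a DAG with distinct vertices $s$ and $t$, label them $x$ and $y$,
    and label the rest $1$. A sort of value $yx$ exists iff $t$ is not
    reachable from $s$, and this is NL-hard to decide.
  \item This direction is due to Amarilli and Paperman \cite{AP}; we
    include the short argument. Take $\varphi$, $e$ and $L$ from
    Lemma~\ref{lem:outside}. A nonempty word with equally many letters
    $a$ and $b$ is in $L$ iff it is in $(ab)^*$. An instance of
    $\CSh[(ab)^*]$ that is empty or has unequal letter counts is
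    trivial. Any other instance is thus equivalent to its image under
    $\varphi$ with target $e$, and Theorem~\ref{thm:ab} applies.
    \qedhere
  \end{enumerate}
\end{proof}

\begin{example}
  For every fixed finite group, it is decidable in NL whether a labelled
  DAG has a sort with a given product. The same holds for the question
  whether a DAG over $\{a,b\}$ has a sort with an even number of
  occurrences of the factor $ab$. Here the syntactic monoid is a
  completely simple semigroup with an identity adjoined, so it is in
  $\DS$. The values of $a$ and $b$ are idempotent but their product is
  not, so it lies outside the subclass $\DO$, where the idempotents of
  each regular $\mathcal{D}$-class must form a subsemigroup.
\end{example}

\section{Related Work}

Rank is due to Hashiguchi \cite{Has}, and uniform rank to Maarand and
Uustalu \cite{MU}. Proposition~\ref{prop:runs} plays the role of their
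lemma on permuting the factors of a witness, and the restriction to $k$
colours plays the role of their truncation. Their bound comes from
connectedness and depends on the alphabet. Ours does not depend on it,
which is what allows the passage to arbitrary DAGs.

Cano, Guaiana and Pin \cite{CGP} proved that polynomials of group
languages are closed under $I$-commutation when $D$ is transitive, and
have regular closures when $(\Sigma, I)$ has neither a four-vertex path
nor a paw as an induced subgraph. Corollary~\ref{cor:group} removes the
condition for regularity. They also asked for robust classes closed
under partial commutations. The polynomials of commutative languages and
their subclass of alphabetic pattern constraints were known to be such
classes \cite{GRS,BMT,CHM}. The class $\DSp$ contains these as well as
all group languages.

Amarilli and Paperman \cite{AP} proved Theorem~\ref{thm:dichotomy} for
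aperiodic monoids, as far as membership in NL and NP-completeness are
concerned. They placed $\CTS[L]$ in NL for unions of monomials
$A_0^* a_1 A_1^* \ldots a_n A_n^*$. For $\CSh$ only, they did the same
for monoids in $\DO$ and for polynomials of group languages over
subalphabets. All these cases fall under Proposition~\ref{prop:nl}. The
greedy computation of $c_B$ is in the spirit of their algorithm for
monomials, and Ramsey's theorem is a main tool in both \cite{AP} and
\cite{CGP}. When the target is a word given in the input, the shuffle
problem is NP-complete \cite{WH}; its parameterized complexity was
recently determined by Bodlaender and Mallem \cite{BM}.

\section{Conclusion and Future Work}

One algebraic condition governs both the regularity of trace closures
and the complexity of topological sorting. Over a monoid in $\DS$, a
witness can be rearranged until it has boundedly many runs, and then
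until the runs are determined by boundedly many vertices. The diagram
shows how the results are derived. Each statement in its last row in
turn implies $M \in \DS$, the one on the right under the assumption
$\mathrm{P} \neq \mathrm{NP}$.
\[
\small
\xymatrix@R=2pc@C=0.5pc{
& M \in \DS \ar[d]^{\textrm{Prop.~\ref{prop:runs}}} & \\
& \textrm{boundedly many runs}
  \ar[dl]_{\textrm{Prop.~\ref{prop:closure}}}
  \ar[dr]^{\textrm{Prop.~\ref{prop:mask}}} & \\
\textrm{bounded uniform rank} \ar[d]_{\textrm{Hashiguchi \cite{Has}}} & &
\textrm{masks of bounded degree} \ar[d]^{\textrm{Prop.~\ref{prop:nl}}} \\
\textrm{all trace closures regular} & & \CTS[M] \textrm{ in NL}
}
\]

Our classification concerns monoids, or equivalently semiautomata. For
an individual language, membership in $\DSp$ is sufficient but not
necessary for tractability: $(ab)^* + \Sigma^* aa \Sigma^*$ violates the
inequality for $e = ab$ and $s = b$, yet its CTS problem is in NL
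\cite{AP}. We make no claim about the separate conjecture of \cite{AP}
on individual languages. A natural next step is to classify ordered
monoids. Also, the degree of the polynomial bounding our running time
grows with $M$, and we do not know whether this can be avoided, even for
groups.

\end{document}
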